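# A Jordan–Hölder theorem for Hopf–Galois structures and skew braces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Byott conjectured that a Galois extension with a Hopf–Galois structure of soluble type has soluble Galois group. A counterexample was found in 2026. We determine the exact extent of the failure: a finite group is a quotient, or a subgroup, of such a Galois group if and only if each of its composition factors is cyclic or $\mathrm{PSL}_2(7)$. We then treat arbitrary types and non-normal extensions. In every finite skew brace, each nonabelian simple section of the multiplicative group, other than $\mathrm{PSL}_2(7)$, is a section of the additive group. More precisely, we characterise all possible differences between the nonabelian composition factors of the two groups in terms of factorisations of simple groups.

## 1. Introduction

All groups that act, or are acted on, are finite. A *section* of a group is a quotient of a subgroup. Throughout,
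$$T=\mathrm{PSL}_2(7)\cong \mathrm{GL}_3(2).$$

An *affine action* of a group $G$ on a group $N$ is a homomorphism $G\to \mathrm{Hol}(N)=N\rtimes\mathrm{Aut}(N)$. We write it as $g\cdot x=\pi(g)\lambda_g(x)$, with $\pi(g)\in N$ and $\lambda_g\in \mathrm{Aut}(N)$. Its *stabiliser* is the stabiliser of the identity of $N$.

Let $E/K$ be a finite Galois extension with group $G$, and let $L=E^H$. By Greither–Pareigis [GP] and Byott [B96], $L/K$ has a Hopf–Galois structure of type $N$ if and only if $G$ has a transitive affine action on $N$ with stabiliser $H$. When $H=1$ we call $(G,N)$ a *regular pair*. Equivalently, $G$ and $N$ are the multiplicative and additive groups of a skew brace [GV].

The basic problem is to say which triples $(G,H,N)$ occur. There are classifications in special degrees, such as Darlington's for degree $pq$ [Dar] and that of Alabdali and Byott for Galois extensions of squarefree degree [AB]. We study the problem in all degrees, at the level of composition factors.

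### Previous results

Let $(G,N)$ be a regular pair.

* Byott [B15] proved that $G$ is soluble if $N$ is nilpotent. The assertion that $G$ is soluble whenever $N$ is soluble became known as Byott's conjecture. Further cases were proved in [TQ] and [GN].
* Byott [B24] proved that in a *minimal* counterexample all nonabelian composition factors of $G$ are $T$. So every counterexample involves $T$, but this does not restrict its other composition factors.
* Di Matteo, Ferrara and Trombetti [DFT] disproved the conjecture. Their example has order $2^3 3^7 7^8$, and $G$ has the quotient $T$.
* Damele [Dam] then proved that $G$ is soluble if the derived subgroup of $N$ is nilpotent.
* Without assumptions on $N$, there are results for special $G$. For example, $N\cong G$ if $G$ is simple [B04] or quasisimple [Ts].

### New results

**Theorem A.** *For a finite group $Q$ the following are equivalent.*

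1. *Every composition factor of $Q$ is cyclic or isomorphic to $T$.*
2. *$Q$ is a section of $G$ for some regular pair $(G,N)$ with $N$ soluble.*
3. *There is a regular pair $(R\rtimes Q,\,N)$ with $R$ and $N$ soluble.*

Thus $\mathrm{Alt}(5)$ is never involved in the multiplicative group of a finite skew brace with soluble additive group. On the other hand $\mathrm{SL}_2(7)$, $\mathrm{PGL}_2(7)$ and all iterated wreath products of $T$ occur as quotients. For fields we obtain an analogue of Galois's criterion for solubility by radicals.

**Corollary B.** *Let $E/K$ be a finite Galois extension. The following are equivalent.*

* (a) *Every composition factor of $\mathrm{Gal}(E/K)$ is cyclic or isomorphic to $T$.*
* (b) *$E\subseteq K_t$ for some chain $K=K_0\subseteq\dots\subseteq K_t$ in which each $K_{i+1}/K_i$ is finite, separable, and has a Hopf–Galois structure of soluble type.*

*If $K$ is Hilbertian, for example a number field, they are also equivalent to:*

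* (c) *$E$ lies in a finite Galois extension of $K$ that has a Hopf–Galois structure of soluble type.*

We now drop solubility and regularity. Write $m_\Sigma(X)$ for the multiplicity of the simple group $\Sigma$ as a composition factor of $X$.

**Theorem C.** *Let $G$ have a transitive affine action on $N$ with stabiliser $H$. Let $\Sigma\not\cong T$ be a nonabelian simple group.*

1. *If $\Sigma$ is not a section of $N$, then $m_\Sigma(G)=m_\Sigma(H)$.*
2. *If $\Sigma$ is not a proper section of a composition factor of $N$, then $m_\Sigma(G)\le m_\Sigma(H)+m_\Sigma(N)$.*

*In particular, in a finite skew brace every nonabelian simple section of the multiplicative group, other than $T$, is a section of the additive group.*

Theorem C follows from an exact statement. Let $[X]$ be the sum of the nonabelian composition factors of $X$, with multiplicities, in the free abelian group on the isomorphism classes of nonabelian simple groups.

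**Definition.** Let $S$ be a nonabelian simple group. A *generalised factorisation* of $S$ is a set $\mathcal U=\{U_1,\dots,U_k\}$ of $k\ge2$ pairwise non-conjugate, proper, self-normalising subgroups with the following property. For all $s_1,\dots,s_k\in S$, some automorphism of $S$ maps the set $\mathcal U$ onto the set $\{U_1^{s_1},\dots,U_k^{s_k}\}$. Its *defect* is
$$\partial\,\mathcal U=[U_1]+\dots+[U_k]-[U_1\cap\dots\cap U_k]-(k-1)[S].$$

Any factorisation $S=U_1U_2$ into maximal subgroups is an example; these are classified in [LPS90]. For instance, $\mathrm{Alt}(6)=\mathrm{Alt}(5)\,\mathrm{PSL}_2(5)$ has defect $2[\mathrm{Alt}(5)]-[\mathrm{Alt}(6)]$. We do not list all generalised factorisations. For a given $S$ that is a finite problem inside $\mathrm{Aut}(S)$.

Let $\mathfrak M$ be the additive monoid generated by $[T]$ and all defects. Let $\mathfrak M(N)$ be the submonoid generated by $[T]$ and the defects of the generalised factorisations of the nonabelian simple sections of $N$.

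**Theorem D.**

1. *If $G$ has a transitive affine action on $N$ with stabiliser $H$, then*
$$[G]-[H]-[N]\in\mathfrak M(N).$$
*If $N$ is soluble, then $[G]=[H]+m[T]$, where $m\geq 0$ and $8^m$ divides $|N|$.*
2. *The set of differences $[G]-[N]$, over all regular pairs $(G,N)$, is exactly $\mathfrak M$.*

### Methods and credit

We translate affine actions into factorised groups, a standard device for skew braces (see [BPP]). We then attach to a factorisation an invariant that is additive along chains of subgroups. This reduces the restrictions to primitive permutation groups.

Factorisations of primitive groups were analysed by Baumeister [Ba] and by Liebeck, Praeger and Saxl [LPS00]. Proposition 3.2 and the exclusion of cases in Section 4 overlap with their work, and Proposition 3.2 for soluble stabilisers is in [B24]. We claim no novelty for these steps, but prove them directly in the form we need.

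The existence results rest on two constructions. Lemma 5.1 turns any transitive affine action into a regular one; it generalises the induced cocycles of [DFT]. Lemma 5.3 lets us descend an arbitrary chain of affine actions at the cost of only a soluble extension.

## 2. Preliminaries

If $M\trianglelefteq X$ then $[X]=[M]+[X/M]$. For a transitive $G$-set $\Omega$ and $\omega\in\Omega$, put
$$c(G,\Omega)=[G]-[G_\omega].$$
This depends only on the permutation group induced by $G$. If $\mathcal P$ is a $G$-invariant partition of $\Omega$ and $\Delta\in\mathcal P$ has setwise stabiliser $G_\Delta$, then
$$c(G,\Omega)=c(G,\mathcal P)+c(G_\Delta,\Delta).\tag{2.1}$$
Let $M\trianglelefteq G$, and let $M\backslash\Omega$ be the set of $M$-orbits. Since $MG_\omega/M\cong G_\omega/M_\omega$, we get
$$c(G,\Omega)=c(G,M\backslash\Omega)+c(M,M\omega).\tag{2.2}$$
In particular, $c(G,\Omega)=c(M,\Omega)$ if $M$ is transitive.

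**Lemma 2.1.** *Let $G$ act on a disjoint union of nonempty finite sets $\Delta_1,\dots,\Delta_r$, permuting these sets. Suppose $G$ is transitive on the set $\prod_j\Delta_j$ of transversals. Then the stabiliser of $\Delta_j$ is transitive on $\Delta_j$.*

*Proof.* Let $O$ be a $G$-orbit on the union that meets $\Delta_j$. All transversals have the same number of points in $O$. Varying only the $j$th point shows that $\Delta_j\subseteq O$. An element taking one point of $\Delta_j$ to another stabilises $\Delta_j$. ∎

Let $\nu(X)$ be the product of the orders of the nonabelian composition factors of $X$ other than $T$, with multiplicities. Condition 1 of Theorem A says that $\nu(Q)=1$.

**Lemma 2.2.** *If $Y$ is a section of $X$, then $\nu(Y)\le\nu(X)$.*

*Proof.* The function $\nu$ is multiplicative on extensions, so we may assume $Y\le X$. Intersecting $Y$ with a composition series of $X$ reduces us to simple $X$. If $X$ is cyclic or $T$, then $\nu(Y)=1$, because proper subgroups of $T$ are soluble. Otherwise $\nu(Y)\le |X|=\nu(X)$. ∎

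We use the following published results. The first four depend on the classification of finite simple groups. Here $S$ is a nonabelian simple group.

**(F1)** (Schreier's conjecture.) $\mathrm{Out}(S)$ is soluble.

**(F2)** (Guralnick [Gu].) If $S$ has a subgroup of prime-power index $p^a>1$, then one of the following holds:

* $S=\mathrm{Alt}(n)$ and $n=p^a$;
* $S=\mathrm{PSL}_n(q)$ and $p^a=(q^n-1)/(q-1)$;
* $(S,p^a)$ is $(\mathrm{PSL}_2(11),11)$, $(M_{11},11)$, $(M_{23},23)$ or $(\mathrm{PSU}_4(2),27)$.

**(F3)** (Part of the O'Nan–Scott theorem [LPS88].) Let $A$ be a core-free maximal subgroup of a group $\Gamma$ that has a nonabelian minimal normal subgroup. The socle of $\Gamma$ is $M=S_1\times\dots\times S_n$, with isomorphic nonabelian simple factors, and $A$ is of one of three kinds.

* (P) $A\cap M=U_1\times\dots\times U_n$, where $1<U_i<S_i$ and all $U_i$ have the same order.
* (D) There is a partition of $\{1,\dots,n\}$ into parts of size at least $2$ such that $A\cap M$ is the product, over the parts $I$, of a *full diagonal* subgroup of $\prod_{i\in I}S_i$. This means a subgroup projecting isomorphically onto each $S_i$ with $i\in I$.
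* (R) $A\cap M=1$, and $A$ permutes $S_1,\dots,S_n$ faithfully.

**(F4)** ([HSTV, Lemma 4.1].) Some nontrivial irreducible character of $S$ extends to a rational-valued character of $\mathrm{Aut}(S)$.

**(F5)** (See [KL, §5.2].) The least index of a proper subgroup of a simple group $\mathrm{PSL}_n(q)$ is $(q^n-1)/(q-1)$, unless $(n,q)$ is $(2,5)$, $(2,7)$, $(2,9)$, $(2,11)$ or $(4,2)$.

**(F6)** (Zsigmondy.) Let $\ell$ be prime and $e\ge2$. There is a prime modulo which $\ell$ has order $e$, unless $(\ell,e)=(2,6)$, or $e=2$ and $\ell+1$ is a power of $2$.

**(F7)** (Classical; explicit matrices are in [B24, §4].) $T$ has a transitive affine action on $\mathbb F_2^3$. Its stabiliser has order $21$.

**(F8)** (See [FJ, §16.4].) Let $K$ be Hilbertian and $E/K$ finite Galois. Every split epimorphism from a finite group onto $\mathrm{Gal}(E/K)$ with abelian kernel is realised as the restriction map $\mathrm{Gal}(E'/K)\to\mathrm{Gal}(E/K)$ for some Galois extension $E'/K$ containing $E$.

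We also use the standard orders of the outer automorphism groups of the groups in (F2), given in [KL, §5.1].

## 3. Soluble type: the restriction

For an affine action on a vector space $V$, we distinguish the affine space from the module $V$ given by the linear parts. We write $V^X$ for the vectors fixed by $X$ in the module.

**Lemma 3.1.** *Let $S\times C$ act affinely on a finite affine space $\mathbb B$ over $\mathbb F_p$, with module $W$. Suppose that $S$ is nonabelian simple, that $W^S=0$, and that $W$ is semisimple as a $C$-module. Then $C$ fixes a point of $\mathbb B$.*

*Proof.* The group $S$ is generated by elements $x_1,\dots,x_t$ of order prime to $p$. By averaging, $x_i$ fixes a point of $\mathbb B$. Its fixed points form a coset of $W^{x_i}$, and $C$ preserves this coset. Hence the cocycle $\pi:C\to W$ becomes a coboundary in $\bigoplus_i W/W^{x_i}$.

The natural $C$-map $W\to\bigoplus_i W/W^{x_i}$ is injective, because $W^S=0$. It splits, because its target is semisimple. So $\pi$ is a coboundary in $W$, which means that $C$ has a fixed point. ∎

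**Proposition 3.2.** *Let $V\neq0$ be a finite $\mathbb F_p$-space. Let $G\le \mathrm{AGL}(V)$ be transitive, contain no nontrivial translation, and act irreducibly on the module $V$. Then $|V|=8^r$ for some $r$, and $G$ has a transitive normal subgroup isomorphic to $T^r$ with soluble point stabilisers.*

*Proof.* Write $\mathbb A$ for the affine space. By hypothesis $G$ is faithful on the module $V$.

*Step 1: reduction to an almost simple group* (compare [AG]). Let $M$ be a minimal normal subgroup of $G$. Its orbits on $\mathbb A$ have equal length, a power of $p$ greater than $1$. So $p$ divides $|M|$. Also $V^M=0$, so $M$ is not a $p$-group. Thus $M=S_1\times\dots\times S_r$, with nonabelian simple factors permuted transitively by $G$.

By Clifford's theorem $V$ is a direct sum of simple $M$-modules. As an $M$-set, $\mathbb A$ is the product of the corresponding affine quotients. On one of these, say $\mathbb B$ with module $W$, the group $M$ has no fixed point.

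Suppose two factors $S_i\ne S_j$ act nontrivially on $W$. Then $W^{S_i}=W^{S_j}=0$. By Clifford's theorem and Lemma 3.1, $S_j$ fixes a point of $\mathbb B$. This point is unique, so it is fixed by $M$, a contradiction. Hence exactly one factor acts nontrivially on $W$.

Since $V$ is the sum of the $G$-translates of $W$, we obtain
$$V=V_1\oplus\dots\oplus V_r,$$
where $V_i\ne0$, $V_i^{S_i}=0$, and $S_j$ acts trivially on $V_i$ for $j\ne i$. Put $\mathbb A_i=\mathbb A/\sum_{j\ne i}V_j$. Then $\mathbb A=\prod_i\mathbb A_i$, and $G$ permutes the $\mathbb A_i$ as it permutes the $S_i$.

By Lemma 2.1, $N_G(S_1)$ is transitive on $\mathbb A_1$. It is irreducible on $V_1$, because $V$ is induced from $V_1$. Its normal subgroup $C_G(S_1)$ therefore acts semisimply on $V_1$, and fixes a point of $\mathbb A_1$ by Lemma 3.1. Being normal in a transitive group, $C_G(S_1)$ acts trivially on $\mathbb A_1$.

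So the almost simple group $\Lambda=N_G(S_1)/C_G(S_1)$, with socle $S\cong S_1$, is transitive on $\mathbb A_1$ and faithful on $V_1$. Let $|V_1|=p^d$, and let $p^a>1$ be the common length of the $S$-orbits on $\mathbb A_1$. Then (F2) applies to $(S,p^a)$, and
$$\Lambda\le \mathrm{GL}_d(p),\qquad p^{d-a}\ \text{ divides }\ |\Lambda:S|.\tag{3.1}$$

*Step 2: $d=a$.* Suppose $d>a$. Then $p$ divides $|\mathrm{Out}(S)|$, which excludes the four isolated cases of (F2).

Let $S=\mathrm{Alt}(n)$ with $n=p^a$. Then $p=2$, $a\ge3$, $d=a+1$ and $\Lambda=\mathrm{Sym}(n)$. But $8!>|\mathrm{GL}_4(2)|$, and for $a\ge4$,
$$n!>(n/4)^n=2^{(a-2)2^a}>2^{(a+1)^2}>|\mathrm{GL}_{a+1}(2)|.$$
This contradicts (3.1).

Let $S=\mathrm{PSL}_n(q)$ with $p^a=(q^n-1)/(q-1)$, where $q=\ell^f$ and $\ell$ is prime. Then $|\mathrm{Out}(S)|$ divides $2nf$. A prime modulo which $\ell$ has order $nf$ would equal $p$. It would also be odd and larger than $nf$, which is impossible. By (F6) two cases remain.

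* $\ell^{nf}=2^6$. Then $p^a\in\{63,21,9\}$, so $S=\mathrm{PSL}_2(8)$ and $p^d=27$. But $7$ does not divide $|\mathrm{GL}_3(3)|=2^5\cdot3^3\cdot13$.
* $n=2$ and $q=2^a-1\ge7$ is prime. Then $d=a+1$ and $\Lambda=\mathrm{PGL}_2(q)$. An element of order $q$ is conjugate in $\Lambda$ to all its nontrivial powers. So all primitive $q$th roots of unity are among its eigenvalues on $V_1$. This gives $2^a-2\le a+1$, which is false for $a\ge3$.

*Step 3: identification of $S$.* Now $S\le\mathrm{GL}_a(p)$. The isolated cases of (F2) are impossible, since $\mathrm{GL}_1(p)$ is abelian and $5\nmid|\mathrm{GL}_3(3)|$. The action on nonzero vectors shows that $S$ has a proper subgroup of index less than $p^a$. This excludes $\mathrm{Alt}(p^a)$. By (F5), the remaining case requires $p^a\in\{6,8,10,12,15\}$, so $p^a=8$ and $S=T$.

Thus each $S_i\cong T$ is transitive on the eight points of $\mathbb A_i$. It acts trivially on $\mathbb A_j$ for $j\ne i$, because $S_i\le C_G(S_j)$. So $M$ is transitive, and its point stabilisers are direct products of groups of order $21$. ∎

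**Proposition 3.3.** *Let $G$ act transitively on $\Omega$, and suppose its image normalises a soluble transitive subgroup $N$ of $\mathrm{Sym}(\Omega)$. Then $c(G,\Omega)=m[T]$, where $m\ge0$ and $8^m$ divides $|\Omega|$.*

*Proof.* We use induction on $|\Omega|$, and may assume that $|\Omega|>1$ and $G\le\mathrm{Sym}(\Omega)$.

Suppose $GN$ preserves a nontrivial partition $\mathcal P$, and let $\Delta\in\mathcal P$. Then $N$ is transitive on $\mathcal P$. Also $N_\Delta$ is transitive on $\Delta$ and is normalised by $G_\Delta$. The result follows from (2.1) and induction.

Otherwise $GN$ is primitive. A minimal normal subgroup $V$ of $GN$ inside $N$ is then elementary abelian and regular. Replace $N$ by $V$. By the previous paragraph we may assume that $GV$ is primitive, so that $V$ is an irreducible $G$-module. If $V\le G$, then $c(G,\Omega)=c(V,\Omega)=0$. If not, then $G\cap V=1$, and Proposition 3.2 and (2.2) give $c(G,\Omega)=r[T]$ with $|\Omega|=8^r$. ∎

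Taking $N$ to act on itself by left translation proves the soluble case of Theorem D(1). With Lemma 2.2, it also proves the implication $2\Rightarrow1$ of Theorem A.

## 4. Arbitrary type: the restriction

For a factorisation $\Gamma=AB$, define
$$\delta(\Gamma;A,B)=[A]+[B]-[A\cap B]-[\Gamma].$$
The group $A$ is transitive on $\Gamma/B$, and $\Gamma$ is transitive on $\Gamma/A\times\Gamma/B$. So
$$\begin{aligned}\delta(\Gamma;A,B)&=c(A,\Gamma/B)-c(\Gamma,\Gamma/B)\\&=c(\Gamma,\Gamma/A\times\Gamma/B)-c(\Gamma,\Gamma/A)-c(\Gamma,\Gamma/B).\end{aligned}\tag{4.1}$$

**Theorem 4.1.** *Let $\Gamma=AB$ and $N\trianglelefteq\Gamma$. If $\Gamma=AN$ or $\Gamma=BN$, then $\delta(\Gamma;A,B)\in\mathfrak M(N)$.*

We need two lemmas. The first shows how generalised factorisations arise.

**Lemma 4.2.** *Let $D=D_1\times\dots\times D_r$ be a normal subgroup of $G$, with every $D_j$ isomorphic to a nonabelian simple group $S$. Let $I$ be a finite $G$-set. For $i\in I$, let $U_i$ be a proper self-normalising subgroup of some $D_{j(i)}$, and let $\mathcal C_i$ be its conjugacy class in $D_{j(i)}$. Assume that:*

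* *each $j$ equals $j(i)$ for at least two $i$;*
* *$g\,\mathcal C_i\,g^{-1}=\mathcal C_{gi}$ for all $g\in G$ and $i\in I$;*
* *$G$ is transitive on $\Omega=\prod_{i\in I}\mathcal C_i$, under the action $(g\omega)_{gi}=g\omega_ig^{-1}$.*

*Then $c(G,\Omega)-\sum_{i\in I}([S]-[U_i])\in\mathfrak M(S)$.*

*Proof.* We first show that the classes $\mathcal C_i$ are distinct. By transitivity, all tuples in $\Omega$ have the same number of distinct entries. Choose a tuple whose entries agree wherever the classes agree. If $\mathcal C_i=\mathcal C_{i'}$ with $i\ne i'$, then changing only the $i$th entry increases that number, a contradiction.

Put $\Omega_j=\prod_{j(i)=j}\mathcal C_i$. By Lemma 2.1, $N_G(D_j)$ is transitive on $\Omega_j$. A point of $\Omega_j$ is determined by its set of entries, so this action factors through the conjugation map $N_G(D_j)\to\mathrm{Aut}(D_j)$. There are two consequences.

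First, $\mathcal U_j=\{U_i:j(i)=j\}$ is a generalised factorisation of $D_j$.

Second, the transitive group $O_j$ induced by $N_G(D_j)$ on $D_j\backslash\Omega_j$ is a section of $\mathrm{Out}(S)$. It is soluble by (F1). So $\prod_jO_j$ is a soluble transitive group on $D\backslash\Omega=\prod_j(D_j\backslash\Omega_j)$, and the image of $G$ normalises it. Proposition 3.3 gives $c(G,D\backslash\Omega)=m[T]$ with $m\ge0$.

The stabiliser in $D$ of the tuple $(U_i)$ is $\prod_j\bigcap\mathcal U_j$. By (2.2),
$$c(G,\Omega)=m[T]+\sum_j\Big([S]-\Big[\bigcap\mathcal U_j\Big]\Big).$$
Subtracting $\sum_i([S]-[U_i])$ leaves $m[T]+\sum_j\partial\,\mathcal U_j$. ∎

The next proof uses character values of holonomies around cycles, as with Wilson loops in lattice gauge theory.

**Lemma 4.3.** *Let $M=S_1\times\dots\times S_n$ be normal in $\Gamma$, with every $S_i$ isomorphic to a nonabelian simple group $S$. Let $\mathcal A$ and $\mathcal B$ be $\Gamma$-invariant $M$-conjugacy classes of subgroups of $M$, both of the form in* (F3)(D). *Then $\Gamma$ is not transitive on $\mathcal A\times\mathcal B$.*

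*Proof.* Let $\mathcal I$ and $\mathcal J$ be the partitions of $\{1,\dots,n\}$ attached to $\mathcal A$ and $\mathcal B$. Form a bipartite multigraph with vertex set $\mathcal I\sqcup\mathcal J$ and edges $1,\dots,n$, where edge $i$ joins the two parts containing $i$. The group $\Gamma$ acts on this graph. Every vertex has degree at least $2$, so the graph has a cycle. Two parallel edges count as a cycle.

A subgroup $X\in\mathcal A$ determines isomorphisms $x_{ji}:S_i\to S_j$ for $i,j$ in the same part of $\mathcal I$. Namely, $x_{ji}$ sends the $i$th coordinate of an element of $X$ to its $j$th coordinate. In the same way $Y\in\mathcal B$ determines isomorphisms $y_{ji}$.

Let $\gamma$ be a cycle. List its edges in cyclic order as $i_1,\dots,i_{2t}$, passing from $i_1$ to $i_2$ through a vertex in $\mathcal J$. Any edge of $\gamma$ may be taken as $i_1$. Put
$$h_\gamma(X,Y)=x_{i_1i_{2t}}\,y_{i_{2t}i_{2t-1}}\cdots x_{i_3i_2}\,y_{i_2i_1}\in\mathrm{Aut}(S_{i_1}).$$

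Let $\chi$ be the character of $\mathrm{Aut}(S)$ given by (F4). As it is a class function, it transfers unambiguously to each $\mathrm{Aut}(S_i)$. Define $f_\gamma(X,Y)=\chi(h_\gamma(X,Y))$. A different choice of $i_1$ transports $h_\gamma$ or $h_\gamma^{-1}$ along an isomorphism. Since $\chi$ is real, $f_\gamma$ does not depend on this choice. Hence
$$f=\sum_\gamma f_\gamma,$$
summed over all cycles, is a $\Gamma$-invariant real function on $\mathcal A\times\mathcal B$. We show that it is not constant.

Identify $S$ with $\mathrm{Inn}(S)$. As $\chi|_S$ is irreducible and nontrivial, the Schur orthogonality relations give, for every $h\in\mathrm{Aut}(S)$,
$$\frac1{|S|}\sum_{u\in S}\chi(uh)=0,\qquad \frac1{|S|}\sum_{u\in S}\chi(uh)^2=1.\tag{4.2}$$

Replace $X$ by $uXu^{-1}$ with $u\in S_i$, keeping $Y$ fixed. If $i\notin\gamma$, then $f_\gamma$ is unchanged. If $i\in\gamma$, take $i_1=i$; then $h_\gamma$ is replaced by $uh_\gamma$.

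By (4.2), $f_\gamma$ has mean $0$ on $\mathcal A\times\mathcal B$, and $f_\gamma^2$ has mean $1$. If $\gamma\ne\gamma'$, some edge $i$ lies in exactly one of them, and averaging over $S_i$ shows that $f_\gamma f_{\gamma'}$ has mean $0$. So $f$ has mean $0$, while the mean of $f^2$ is the number of cycles, which is positive. Thus $f$ is not constant. ∎

*Proof of Theorem 4.1.* We use two facts. If $A\le A_1\le\Gamma$, then $A_1=A(A_1\cap B)$, and the definition gives
$$\delta(\Gamma;A,B)=\delta(\Gamma;A_1,B)+\delta(A_1;A,A_1\cap B).\tag{4.3}$$
Also,
$$\delta(\Gamma;A,B)=0\quad\text{if }C\trianglelefteq\Gamma,\ C\le A\text{ and }CB=\Gamma.\tag{4.4}$$
Indeed, in that case $c(A,\Gamma/B)$ and $c(\Gamma,\Gamma/B)$ both equal $c(C,\Gamma/B)$.

We argue by induction on $|\Gamma|$ and then on $|\Gamma:A|\,|\Gamma:B|$. Note that $\mathfrak M(N_1)\subseteq\mathfrak M(N)$ whenever $N_1$ is a section of $N$.

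*Reduction to core-free maximal subgroups.* By symmetry assume $\Gamma=BN$. If $AN\ne\Gamma$, apply (4.3) with $A_1=AN$. The first term vanishes by (4.4), and the second lies in $\mathfrak M(N)$ by induction. So assume $\Gamma=AN=BN$.

If $A$ or $B$ equals $\Gamma$, then $\delta=0$. If $A<A_1<\Gamma$, then induction applies to both terms of (4.3). For the second term we use the normal subgroup $A_1\cap N$, which satisfies $A_1=A(A_1\cap N)$. So we may assume that $A$, and likewise $B$, is maximal.

Suppose $1\ne C\trianglelefteq\Gamma$ and $C\le A$. If $C\not\le B$, then (4.4) applies. If $C\le B$, then passing to $\Gamma/C$ does not change $\delta$, and induction applies with $NC/C$. So we may assume that $A$ and $B$ are core-free.

*The abelian case.* Since $A\ne\Gamma$, we have $N\ne1$. Let $V\le N$ be a minimal normal subgroup of $\Gamma$. It is transitive on $\Gamma/B$. If $V$ is abelian, then $c(\Gamma,\Gamma/B)=0$, and $c(A,\Gamma/B)$ is a nonnegative multiple of $[T]$ by Proposition 3.3. The result follows from (4.1).

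Otherwise (F3) applies to both $A$ and $B$. The socle $M=S_1\times\dots\times S_n$ satisfies $\Gamma=MA=MB$, and its factors are isomorphic to a section $S$ of $N$.

*Kind* (R) *does not occur.* Suppose $A$ is of kind (R). Then $|A|$ divides $n!$, and hence so does
$$|M:B\cap M|=|\Gamma:B|=|A:A\cap B|.$$
If $B$ is of kind (P), this index is the $n$th power of an integer greater than $1$. Otherwise it is $|S|^e$ with $e\ge n/2$, and so is divisible by $2^n$, because $4$ divides $|S|$. Both are impossible, since $p^n\nmid n!$ for every prime $p$. By symmetry $B$ is not of kind (R) either.

Thus $A\cap M\neq1$, and so $N_\Gamma(A\cap M)=A$. In particular $A\cap M$ is self-normalising in $M$. We identify $\Gamma/A$ with the set $\mathcal A$ of conjugates of $A\cap M$, which is a single $M$-class. Define $\mathcal B\cong\Gamma/B$ in the same way. The group $\Gamma$ is transitive on $\mathcal A\times\mathcal B$.

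By Lemma 4.3, $A$ and $B$ are not both of kind (D). So we may assume that $B$ is of kind (P), say $B\cap M=\prod_iB_i$. Each $B_i$ is self-normalising in $S_i$. If $\mathcal B_i$ is its class in $S_i$, then $\mathcal B=\prod_i\mathcal B_i$, and
$$c(\Gamma,\mathcal B)=c(M,\mathcal B)=\sum_i([S]-[B_i]).\tag{4.5}$$

*$A$ is of kind* (P). Then likewise $\mathcal A=\prod_i\mathcal A_i$, and the analogue of (4.5) holds. Apply Lemma 4.2 with $G=\Gamma$ and $D=M$ to the family of $2n$ classes $\mathcal A_i,\mathcal B_i$. Here $\Omega=\mathcal A\times\mathcal B$. The second line of (4.1) gives $\delta\in\mathfrak M(S)$.

*$A$ is of kind* (D). Write $A\cap M=D_1\times\dots\times D_r$ as a product of full diagonal subgroups. For each $i$ there is a unique $j(i)$ such that $D_{j(i)}$ projects isomorphically onto $S_i$. Each $j$ arises at least twice. Pull $\mathcal B_i$ back along this isomorphism to a class $\mathcal C_i$ of subgroups of $D_{j(i)}$.

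The projections are compatible with conjugation by $A$, so $\prod_i\mathcal C_i\cong\mathcal B$ as $A$-sets. Apply Lemma 4.2 with $G=A$ and $D=A\cap M$. With (4.5) and the first line of (4.1), it gives $\delta\in\mathfrak M(S)$. ∎

*Proof of Theorem D(1).* Given a transitive affine action $g\cdot x=\pi(g)\lambda_g(x)$ with stabiliser $H$, put
$$\Gamma=N\rtimes_\lambda G,\qquad A=\{(\pi(g),g):g\in G\},\qquad B=\{(1,g):g\in G\}.\tag{4.6}$$
Both $A$ and $B$ are complements to $N$, and $A\cap B\cong H$. Since $|AB|=|G|^2/|H|=|\Gamma|$, we have $\Gamma=AB$. Now $\delta(\Gamma;A,B)=[G]-[H]-[N]$, and Theorem 4.1 applies. The soluble case was proved in Section 3. ∎

*Proof of Theorem C.* A defect for $S$ involves only $S$, with negative coefficient, and proper sections of $S$. Every simple section of a group is a section of one of its composition factors. Parts 1 and 2 therefore follow by taking the coefficient of $\Sigma$ in Theorem D(1).

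If $H=1$, part 1 shows that each nonabelian composition factor of $G$ is $T$ or a section of $N$. The last assertion follows, since $T$ has no proper nonabelian simple section. ∎

## 5. Constructions

This section does not use the classification of finite simple groups, except for (F1) in the proof of Theorem D(2) and through the restrictions already proved.

**Lemma 5.1.** *Let $G$ have a transitive affine action on $N$ with stabiliser $H$, and put $n=|N|$. Let $\varphi:H\to F$ be an epimorphism. Then a semidirect product $F^{n-1}\rtimes G$ has a transitive affine action on $F\wr N=F^n\rtimes N$ with stabiliser isomorphic to $\ker\varphi$.*

*Proof.* Take $\Gamma,A,B$ as in (4.6), and identify $A\cap B$ with $H$. Let $Y=\Gamma/B$, with base point $y_0$. Then $N$ is regular on $Y$, and $A$ is transitive on $Y$ with stabiliser $H$.

The wreath product $\widetilde\Gamma=F^Y\rtimes\Gamma$ acts on $F\times Y$ by
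$$(w,\gamma)(f,y)=(w(\gamma y)f,\ \gamma y).$$
The stabiliser of $(1,y_0)$ is
$$\widetilde B=\{w:w(y_0)=1\}\rtimes B\cong F^{n-1}\rtimes G.$$

Choose $t_y\in A$ with $t_yy_0=y$ and $t_{y_0}=1$. For $a\in A$ put $w_a(y)=\varphi(t_y^{-1}a\,t_{a^{-1}y})$. Then $w_{ab}(y)=w_a(y)\,w_b(a^{-1}y)$, so $\widetilde A=\{(w_a,a):a\in A\}$ is a subgroup.

If $a=t_yh$ with $h\in H$, then $(w_a,a)$ sends $(1,y_0)$ to $(\varphi(h),y)$. Hence $\widetilde A$ is transitive on $F\times Y$. It follows that $\widetilde\Gamma=\widetilde A\widetilde B$ and $\widetilde A\cap\widetilde B\cong\ker\varphi$.

The normal subgroup $\widetilde N=F^Y\rtimes N$ of $\widetilde\Gamma$ has $\widetilde A$ as a complement. So $\widetilde\Gamma/\widetilde A$ may be identified with $\widetilde N$, and $\widetilde\Gamma$ acts affinely on it. The subgroup $\widetilde B$ is transitive there, with stabiliser $\widetilde A\cap\widetilde B$. ∎

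Taking $F=H$ and $\varphi$ the identity gives a regular pair
$$(\widetilde G,\widetilde N)=(H^{n-1}\rtimes G,\ H\wr N),\qquad[\widetilde G]-[\widetilde N]=[G]-[H]-[N].\tag{5.1}$$
Applied to (F7), this is a counterexample to Byott's conjecture with additive group $(C_7\rtimes C_3)\wr C_2^3$. It is a close relative of the one in [DFT].

The next lemma is a form of the familiar construction from pairs of homomorphisms; compare [BC].

**Lemma 5.2.** *Let $\Gamma=AB=AN=BN$ with $N\trianglelefteq\Gamma$. Then*
$$G=\{(a,b)\in A\times B:aN=bN\}$$
*has a transitive affine action on $N$ with stabiliser $H\cong A\cap B$. Moreover $[G]-[H]-[N]=\delta(\Gamma;A,B)$.*

*Proof.* Put $(a,b)\cdot x=axb^{-1}=(ab^{-1})(bxb^{-1})$. This action is affine, and its stabiliser is the diagonal copy of $A\cap B$. Every $x\in N$ can be written as $ab^{-1}$, and then $(a,b)\in G$. So the action is transitive. Finally,
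$$[G]=[A]+[B\cap N]=[A]+[B]-[\Gamma]+[N].\qquad∎$$

*Proof of Theorem D(2).* By part 1, every difference lies in $\mathfrak M$. Direct products of regular pairs are regular pairs, so it suffices to realise the generators of $\mathfrak M$. The generator $[T]$ is realised by (F7) and (5.1).

Let $\mathcal U=\{U_1,\dots,U_k\}$ be a generalised factorisation of $S$, and let $\mathcal C_i$ be the class of $U_i$. Let $\Lambda\ge S$ be the group of automorphisms of $S$ that permute $\mathcal C_1,\dots,\mathcal C_k$. By the definition of a generalised factorisation, $\Lambda$ is transitive on $\Omega=\prod_i\mathcal C_i$.

The group $N=S^k$ is also transitive on $\Omega$, by conjugation in each coordinate. Let $\Lambda$ act on $N$ by $(\sigma s)_{\sigma i}=\sigma(s_i)$. Then $\Gamma=N\rtimes\Lambda$ acts on $\Omega$. If $B$ is the stabiliser of $(U_i)$, we have $\Gamma=\Lambda B=\Lambda N=BN$.

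Since $\Lambda/S$ is soluble, $c(\Lambda,\Omega)=[S]-[\bigcap_iU_i]$. Also $c(\Gamma,\Omega)=c(N,\Omega)=\sum_i([S]-[U_i])$. By (4.1), $\delta(\Gamma;\Lambda,B)=\partial\,\mathcal U$. Lemma 5.2 and (5.1) now give a regular pair with this difference. ∎

For Theorem A we need to shrink the intersection in a factorisation using an affine action of that intersection alone. The action need not extend to either factor.

**Lemma 5.3.** *Let $\Gamma=AB$ and $H=A\cap B$. Let $H$ have a transitive affine action on a finite $\mathbb F_p$-space $V$, with stabiliser $J$. Then there are a finite $\mathbb F_p\Gamma$-module $W$ and a factorisation $W\rtimes\Gamma=\widetilde A\widetilde B$ with the following properties. The projection to $\Gamma$ restricts to split epimorphisms $\widetilde A\to A$ and $\widetilde B\to B$, and it maps $\widetilde A\cap\widetilde B$ onto $J$.*

*Proof.* Let $\Gamma$ act on functions $w:\Gamma\to V$ by $(gw)(x)=w(xg)$. Let $W$ be the coinduced module
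$$W=\{w: w(hx)=\lambda_h(w(x))\text{ for all }h\in H,\ x\in\Gamma\}.$$
An element of $W$ is specified by one freely chosen vector for each coset $Hx$. Let $W_A$ and $W_B$ consist of the elements vanishing on $A$ and on $B$. They are invariant under $A$ and $B$ respectively.

Choose a function $s:\Gamma\to V$ that vanishes off $A$ and satisfies
$$s(1)=0,\qquad s(hx)=h\cdot s(x)\quad(h\in H,\ x\in A).$$
Here the dot is the affine action. For $a\in A$ put $z_a=as-s$. Then $z_a\in W$ and $z_{aa'}=z_a+az_{a'}$. Moreover $z_h(1)=h\cdot0$ for $h\in H$.

Define subgroups of $W\rtimes\Gamma$ by
$$\widetilde A=\{(w+z_a,a):w\in W_A,\ a\in A\},\qquad\widetilde B=W_B\rtimes B.$$
The maps $a\mapsto(z_a,a)$ and $b\mapsto(0,b)$ are the required splittings.

The intersection $\widetilde A\cap\widetilde B$ consists of the pairs $(w,h)$ with $h\in H$, $w|_A=z_h|_A$ and $w|_B=0$. The sets $A$ and $B$ share only the coset $H$. So the two conditions on $w$ are compatible exactly when $z_h(1)=0$, that is, when $h\in J$. Thus $\widetilde A\cap\widetilde B$ maps onto $J$.

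It remains to count. Put $\alpha=|A:H|$, $\beta=|B:H|$ and $v=|V|=|H:J|$. Then $|\Gamma:H|=\alpha\beta$, and
$$|\widetilde A|=v^{\alpha\beta-\alpha}|A|,\qquad|\widetilde B|=v^{\alpha\beta-\beta}|B|,\qquad|\widetilde A\cap\widetilde B|=v^{\alpha\beta-\alpha-\beta+1}|J|.$$
Hence $|\widetilde A\widetilde B|=v^{\alpha\beta}|A||B|/|H|=|W\rtimes\Gamma|$. ∎

Call an epimorphism a *tower* if it is a composite of split epimorphisms with abelian kernels. A tower is split and has soluble kernel. Composites and pullbacks of towers are towers.

**Proposition 5.4.** *If $\nu(Q)=1$, there are a regular pair $(G,N)$ with $N$ soluble and a tower $G\to Q$.*

*Proof.* By Lemma 2.2, every nontrivial subgroup of $Q$ has a quotient that is cyclic of prime order or isomorphic to $T$. It therefore has a transitive affine action on some $\mathbb F_p$ or, by (F7), on $\mathbb F_2^3$. Taking stabilisers repeatedly gives a chain
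$$Q=Q_0>Q_1>\dots>Q_t=1,\tag{5.2}$$
in which $Q_i$ has a transitive affine action on a vector space $V_i$ with stabiliser $Q_{i+1}$.

We construct factorisations $\Gamma_i=A_iB_i$ and epimorphisms $\phi_i:\Gamma_i\to Q$ such that:

* $\ker\phi_i$ is soluble;
* $\phi_i$ restricts to towers $A_i\to Q$ and $B_i\to Q$;
* $\phi_i(A_i\cap B_i)=Q_i$.

Start with $\Gamma_0=A_0=B_0=Q$. Given stage $i<t$, let $A_i\cap B_i$ act on $V_i$ through $\phi_i$. The action is transitive, and its stabiliser maps onto $Q_{i+1}$. Lemma 5.3 gives stage $i+1$.

Put $N=\ker\phi_t$. It is soluble, it contains $A_t\cap B_t$, and $\Gamma_t=A_tN=B_tN$. By Lemma 5.2, the fibre product $G=A_t\times_QB_t$ has a transitive affine action on $N$ with soluble stabiliser. The map $G\to A_t$ is a pullback of the tower $B_t\to Q$, so $G\to Q$ is a tower.

If the stabiliser is nontrivial, it has a quotient $F$ of prime order, and we apply Lemma 5.1. This replaces $G$ by a split extension of $G$ with abelian kernel, keeps $N$ soluble, and replaces the stabiliser by a smaller soluble group. After finitely many steps the stabiliser is trivial. ∎

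*Proof of Theorem A.* Proposition 5.4 gives $1\Rightarrow3$. The implication $3\Rightarrow2$ is clear, and $2\Rightarrow1$ was proved in Section 3. ∎

*Proof of Corollary B.* Put $Q=\mathrm{Gal}(E/K)$.

Assume (a). The fixed fields of the chain (5.2) give (b). If $K$ is Hilbertian, apply (F8) successively to the steps of the tower $G\to Q$ in Proposition 5.4. This gives a Galois extension of $K$ that contains $E$ and has group $G$, which proves (c).

Clearly (c) implies (b).

Assume (b). Let $\widehat E$ be the Galois closure of $K_t/K$, and put $G_i=\mathrm{Gal}(\widehat E/K_i)$. Proposition 3.3, applied to $G_i$ acting on $G_i/G_{i+1}$, gives $\nu(G_i)=\nu(G_{i+1})$. The normal subgroup $P=\mathrm{Gal}(\widehat E/E)$ of $G_0$ contains $G_t$. By Lemma 2.2,
$$\nu(P)\,\nu(Q)=\nu(G_0)=\nu(G_t)\le\nu(P).$$
So $\nu(Q)=1$, which is (a). ∎
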